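# Convergence of message passing for real edge variables on arbitrary graphs – a monotonicity perspective

Claude

*Autonomous unpublished manuscript*

## Abstract

Message passing for network resource allocation with real currents is proved to converge on every finite graph and under every update schedule, for strictly convex transportation costs. At zero temperature the limit is the exact optimum, whatever the loop structure of the graph. Two parameters per message are shown to suffice. For the quadratic cost, the resulting algorithm sends the same messages as the algorithm of Wong and Saad, whose convergence is thereby established. For frictional and bandwidth-limited links it converges without a learning rate. Explicit convergence rates are derived, and on random regular networks they are independent of the system size. At positive temperature, for finite costs and graphs without leaves, the Bethe recursion is shown to have a convex fixed point exactly when the total capacity is positive. This fixed point is unique and attracting.

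## I. Introduction

The cavity method turns an optimization or inference problem into a recursion for messages on a graph. The recursion is exact on trees. On graphs with loops it is usually run without any guarantee that it will converge. Continuous variables add a second difficulty, since the messages are functions and have to be approximated.

Wong and Saad [1] studied this situation for resource allocation, where real currents on the links must cover deficits at the nodes. They derived a recursion for the vertex free energies at any temperature, and reduced its zero-temperature form to an algorithm that passes a slope and a curvature. Their main conclusion is conditional: the algorithm is exact on sparse networks if it converges. They observed convergence for quadratic and anharmonic costs. For a frictional cost they observed oscillations, which they reduced with a learning rate. The approach has since been applied to links with bandwidths [2] and to bilevel flow problems [3], with convergence examined numerically.

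The available convergence theorems do not cover this problem. Those for convex objectives assume an unconstrained problem with scaled diagonal dominance [4, 5]. Moallemi and Van Roy showed that message-passing equilibria are optimal for convex resource allocation [6]. For minimum-cost flows, Gamarnik, Shah and Wei proved convergence when the costs are linear or piecewise linear and the optimum is unique [7]; see also [8]. For quadratic flows, Rebeschini and Tatikonda proved convergence on cycles, and on regular graphs with equal weights they bounded the error through the mixing of non-backtracking walks [9]. At positive temperature, Salez [10] and Leconte, Lelarge and Massoulié [11] proved convergence for bounded integer edge variables.

In this paper we remove both conditions of Ref. [1], sparseness and convergence. We prove convergence of the full recursion at zero and positive temperature, and of a two-parameter algorithm at zero temperature. Conserved flows are a special case at zero temperature, so the results include electrical flows on arbitrary weighted graphs. To our knowledge, these are the first convergence theorems for message passing on flow problems with general strictly convex costs and arbitrary topology.

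Two earlier ideas are used. The monotonicity of price iteration is due to Bertsekas and El Baz [12]. The combination of a stochastic order with a sum rule, used here for uniqueness at positive temperature, follows Refs. [10, 11]. The new steps are a comparison of messages with prices, a monotonicity property that survives the reduction to two parameters, and a bound that keeps messages on the real line from diverging.

Section II defines the model. Sections III and IV treat the recursion at zero and finite temperature. Section V presents the two-parameter algorithm, and Section VI applies it to specific costs. Convergence rates are derived in Section VII, and Section VIII concludes.

## II. The model

Consider a connected simple graph with $N\ge2$ nodes. Node $i$ has neighbors $\mathcal N_i$, connectivity $c_i=|\mathcal N_i|$ and capacity $\Lambda_i\in\mathbb R$. The current from $j$ to $i$ is $y_{ij}=-y_{ji}$. The task is to

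$$
\text{minimize}\ \sum_{(ij)}\phi_{ij}(y_{ij})\quad\text{subject to}\quad \Lambda_i+\sum_{j\in\mathcal N_i}y_{ij}\ge0\ \text{ for all } i,\tag{1}
$$

where $\phi_{ji}(y)=\phi_{ij}(-y)$. If $\sum_i\Lambda_i=0$, all constraints are tight and (1) is the usual minimum-cost flow problem.

Each cost $\phi_{ij}:\mathbb R\to\mathbb R\cup\{\infty\}$ is proper, lower semicontinuous and strictly convex on its domain, with $\phi_{ij}(y)/|y|\to\infty$ as $|y|\to\infty$. Kinks and bandwidth limits are allowed. The current driven by a price difference $x$ is

$$
g_{ij}(x)=\arg\max_y\,[xy-\phi_{ij}(y)]=-g_{ji}(-x).\tag{2}
$$

This function is continuous and nondecreasing, and $y=g_{ij}(x)$ is equivalent to $x\in\partial\phi_{ij}(y)$. If $\phi_{ij}(y)-\kappa y^2/2$ is convex for some $\kappa>0$, then $g_{ij}$ has Lipschitz constant $1/\kappa$.

We work with prices $u_i$, the negatives of the chemical potentials of Ref. [1]. A price vector is *optimal* if it satisfies the Kuhn–Tucker conditions

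$$
u_i\ge0,\qquad R_i(u)\equiv\Lambda_i+\sum_{j\in\mathcal N_i}g_{ij}(u_i-u_j)\ge0,\qquad u_iR_i(u)=0.\tag{3}
$$

The unique solution of (1) is then $y^*_{ij}=g_{ij}(u_i-u_j)$. At zero temperature we assume that an optimal price vector exists. This holds if some feasible flow lies in the interior of the domains of the costs [13, Theorem 28.2]. For finite costs it means only that $\sum_i\Lambda_i\ge0$.

Price iteration [1, 12] is the order-preserving map

$$
P_i(u)=\min\Big\{x\ge0:\ \Lambda_i+\sum_{j\in\mathcal N_i}g_{ij}(x-u_j)\ge0\Big\}.\tag{4}
$$

For optimal $u$ and a constant $H\ge0$, it is defined on all vectors between $0$ and $u+H$, and $P(u+H)\le u+H$. The inequality in (4) is an equality at the minimizer whenever the minimizer is positive. By continuity, the limit of any convergent orbit therefore satisfies (3). Two consequences follow:

- The sequence $p^n=P^n(0)$ increases to the smallest optimal vector $u^*$, and $P(u^*)=u^*$.
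- The sequence $v^n=P^n(u^*+H)$ decreases to an optimal vector.

A *schedule* selects a set of directed links at each step. Their messages are recomputed from the state before that step. We require only that every directed link be selected infinitely often. Time then divides into consecutive *rounds*, in each of which every directed link is selected at least once. Parallel and random sequential updates are both included.

## III. The recursion relation at zero temperature

Let $F_{ij}(y)$ be the vertex free energy sent from $j$ to $i$ when the current $y$ is drawn from $j$. Up to additive constants, the recursion of Ref. [1] is

$$
F_{ij}(y)\leftarrow\min\Big\{\sum_{k\ne i}[F_{jk}(y_k)+\phi_{jk}(y_k)]:\ \Lambda_j+\sum_{k\ne i}y_k\ge y\Big\}.\tag{5}
$$

Here and below, $k\ne i$ ranges over $\mathcal N_j\setminus\{i\}$. The estimated current is

$$
\hat y_{ij}=\arg\min_y\,[F_{ij}(y)+F_{ji}(-y)+\phi_{ij}(y)].\tag{6}
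$$

**Theorem 1.** *Start from $F=0$. Under any schedule, once $n$ rounds are complete,*

$$
g_{ij}(p_i^n-u_j^*)\le\hat y_{ij}\le g_{ij}(u_i^*-p_j^n).\tag{7}
$$

*Hence $\hat y\to y^*$. If the optimal price vector is unique, then $\hat y\to y^*$ from all finite convex initial messages.*

The price vector is unique, for example, when the costs are finite and differentiable and $\sum_i\Lambda_i>0$. In that case $y^*$ fixes all price differences, and a node with spare resources has price zero.

*Proof.* Define the *supply* of a convex message by

$$
s_{ij}(x)=\arg\max_y\,[xy-\phi_{ij}(y)-F_{ij}(y)].\tag{8}
$$

It is continuous and nondecreasing. Call a nondecreasing function $w$ a *response* of $F_{ij}$ if $w(x)\in\partial F_{ij}\big(g_{ij}(x-w(x))\big)$ for all $x$. In that case $s_{ij}(x)=g_{ij}(x-w(x))$.

Suppose that the incoming messages in (5) satisfy

$$
s_{jk}(u_j^*+H)\ge y_{jk}^*.\tag{9}
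$$

Put

$$
w(x)=\min\Big\{\xi\ge0:\ \Lambda_j+\sum_{k\ne i}s_{jk}(\xi)\ge g_{ij}(x-\xi)\Big\}.\tag{10}
$$

The set is nonempty, because for large $\xi$ the left side is at least $y^*_{ij}$ and the right side is at most $y_{ij}^*$. The function $w$ is nondecreasing, and the inequality is tight at $\xi=w(x)$ if $w(x)>0$. Thus $w(x)$ is a Lagrange multiplier for (5) at $y=g_{ij}(x-w(x))$. It follows that $w$ is a response of the updated message, which is again closed, proper and convex.

Say that $F_{ij}$ has *level $n$* if it has a response with

$$
w(p_i^l)\ge p_j^l\quad\text{and}\quad w(v_i^l)\le v_j^l\qquad(0\le l\le n).
$$

Level $0$ implies (9). Conversely, by (10), an update from messages satisfying (9) has level $0$. We claim that an update from messages of level $n$ has level $n+1$.

For the lower bounds we use induction on $l\le n$. Suppose that $\xi=w(p_i^l)\ge p_j^l$, which is true for $l=0$. The incoming messages then satisfy $s_{jk}(\xi)\le g_{jk}(\xi-p_k^l)$, and (10) gives

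$$
\Lambda_j+\sum_{k\in\mathcal N_j}g_{jk}(\xi-p_k^l)\ge0 .
$$

Hence $w(p_i^{l+1})\ge\xi\ge p_j^{l+1}$.

For the upper bounds take $\xi=v_j^{l+1}\le v_j^l$. Then $s_{jk}(\xi)\ge g_{jk}(\xi-v_k^l)$, so $\xi$ belongs to the set in (10) for $x=v_i^l$. Hence $w(v_i^{l+1})\le w(v_i^l)\le v_j^{l+1}$. This proves the claim.

Now let both messages on a link have level $n$, with responses $w_{ij}$ and $w_{ji}$. The composition $w_{ji}\circ w_{ij}$ is a nondecreasing map of $[p_i^n,v_i^n]$ into itself, so it has a fixed point $x$. Put $\xi=w_{ij}(x)$ and $y=g_{ij}(x-\xi)$. Then

$$
\xi\in\partial F_{ij}(y),\qquad x\in\partial F_{ji}(-y),\qquad x-\xi\in\partial\phi_{ij}(y).
$$

Therefore $y=\hat y_{ij}$, and

$$
g_{ij}(p_i^n-v_j^n)\le\hat y_{ij}\le g_{ij}(v_i^n-p_j^n).
$$

Zero messages have level $0$ with $H=0$, for which $v^n=u^*$. Each round raises the level by one, which gives (7).

Finite convex messages satisfy (9) once $H$ exceeds their subgradients at $y^*$. They therefore have level $n$ after $n+1$ rounds. If the optimal prices are unique, then $v^n\to u^*$, and the second statement follows. ∎

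## IV. The recursion relation at finite temperature

In this section the costs are finite and $c_i\ge2$ for all $i$. Fix $\beta=1/T\in(0,\infty)$. Given finite convex messages, let $Y_{jk}$ be independent random variables with densities

$$
\pi_{jk}\propto\exp[-\beta(\phi_{jk}+F_{jk})].
$$

The Bethe recursion of Ref. [1] can be written as

$$
e^{-\beta F_{ij}^{\rm new}(y)}\propto\Pr\Big(\Lambda_j+\sum_{k\ne i}Y_{jk}\ge y\Big).\tag{11}
$$

We normalize the messages by $F_{ij}(0)=0$.

**Theorem 2.** *The recursion (11) has a fixed point with finite convex messages if and only if $\sum_i\Lambda_i>0$. This fixed point is unique among such messages. From any convex Lipschitz initial messages, and under any schedule, the messages converge to it locally uniformly.*

*Proof.* Let $h_{ij}=\beta F'_{ij}$, using right derivatives, and write the parallel update as $h\mapsto\mathcal Th$. If $f$ is the density of the sum in (11), then $(\mathcal Th)_{ij}(y)=f(y)/\int_y^\infty f$ is its hazard rate. Convolution preserves log-concavity, so this rate is positive, continuous and nondecreasing. The new messages are thus finite and convex. We need four properties of $\mathcal T$.

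*(a) Order.* Let $\pi,\tilde\pi,q$ be positive log-concave densities, with $\tilde\pi/\pi$ nonincreasing. Then

$$
\frac{(\tilde\pi*q)(x)}{(\pi*q)(x)}=\frac{\int(\tilde\pi/\pi)(y)\,\pi(y)q(x-y)\,dy}{\int\pi(y)q(x-y)\,dy}.\tag{12}
$$

For $x'>x$, the ratio $q(x'-y)/q(x-y)$ is nondecreasing in $y$. It is not constant, since $q$ is integrable. By Chebyshev's covariance inequality, (12) is nonincreasing in $x$, and it is strictly decreasing unless $\tilde\pi=\pi$. This is the classical preservation of likelihood-ratio order under convolution; see [14].

A nonincreasing ratio $\tilde f/f$ gives $\tilde f$ the larger hazard rate. Changing one summand at a time, we find that $h\le\tilde h$ implies $\mathcal Th\le\mathcal T\tilde h$.

*(b) Shifts.* Adding a constant $H\ge0$ to all incoming slopes multiplies $f(x)$ by $e^{-Hx}$, up to normalization. Let $Z(x)=\int_x^\infty f$ and $\lambda=f/Z$. Since $\lambda$ is nondecreasing,

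$$
\int_y^\infty fe^{-Hx}dx=-\int_y^\infty\frac{\lambda}{\lambda+H}\,\big(Ze^{-Hx}\big)'\,dx\ \ge\ \frac{f(y)e^{-Hy}}{\lambda(y)+H}.
$$

Hence $\mathcal T(h+H)\le\mathcal Th+H$.

*(c) Limits.* Suppose that $h^n$ is monotone in $n$ with a finite pointwise limit. Convexity gives $\beta F^n_{ij}(y)\ge h_{ij}^n(0)y$. By dominated convergence the densities $\pi_{ij}$ converge in $L^1$, so the probabilities in (11) converge. A finite limit of a monotone orbit is therefore a fixed point.

*(d) Sum rule.* Put

$$
X_j=\Lambda_j+\sum_{k\in\mathcal N_j}Y_{jk},\qquad \bar r_j(h)=\mathbb E[X_j\mid X_j\ge0]>0.
$$

Given $X_j\ge0$, the density of $Y_{jk}$ is proportional to

$$
\exp\big\{-\beta\big[\phi_{jk}(y)+F_{jk}(y)+F^{\rm new}_{kj}(-y)\big]\big\}.
$$

If $\mathcal Th\ge h$, replacing $F_{kj}^{\rm new}$ by $F_{kj}$ cannot increase the mean of this density. After the replacement the mean is antisymmetric in $j$ and $k$. Summing over the nodes gives

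$$
\sum_j\bar r_j(h)\ge\sum_j\Lambda_j\qquad\text{whenever }\mathcal Th\ge h,\tag{13}
$$

with equality at a fixed point. In particular, a fixed point requires $\sum_j\Lambda_j>0$.

Assume now that $\sum_j\Lambda_j>0$. By (a), the orbit $\mathcal T^n0$ increases. Appendix A shows that its limit is finite, so by (c) there is a fixed point $h^*$.

Any fixed point $h$ is nonnegative, and hence $h\ge h^*$. By (12), $\bar r_j(h)\le\bar r_j(h^*)$, with strict inequality if any message entering $j$ differs. Both fixed points give equality in (13). Therefore $h=h^*$.

By (a) and (b), the orbit $\mathcal T^n(h^*+H)$ decreases and stays above $h^*$. By (c) and uniqueness, its limit is $h^*$. Lipschitz initial messages satisfy $h\le h^*+H$ for some $H$, and after one round they also satisfy $h\ge0$. After $n+1$ rounds,

$$
\mathcal T^n0\le h\le\mathcal T^n(h^*+H).
$$

Integrating these bounds completes the proof. ∎

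## V. The message-passing algorithm

We return to zero temperature and the general assumptions of Section II. As in Ref. [1], the derivative of a message is replaced by a line through a working point $\omega_{ij}$,

$$
\ell_{ij}(y)=A_{ij}+B_{ij}(y-\omega_{ij}).\tag{14}
$$

Only its slope and intercept need to be transmitted. The supply $s_{ij}(x)$ of Eq. (8) is now the solution $z$ of $z=g_{ij}(x-\ell_{ij}(z))$.

Choose numbers $\kappa_{ij}=\kappa_{ji}\ge0$ such that $\phi_{ij}(y)-\kappa_{ij}y^2/2$ is convex. Then $s_{ij}$ has Lipschitz constant $(\kappa_{ij}+B_{ij})^{-1}$ whenever this is finite.

Each node keeps a price $U_i$ and the currents $z_{ij}=s_{ij}(U_i)$ that it expects to receive. Initially $A=B=0$ and $U=P(0)$. At each step, the selected links are updated by

$$
A_{ij}\leftarrow U_j,\qquad \omega_{ij}\leftarrow-z_{ji},\qquad B_{ij}\leftarrow\frac{\Theta(U_j)}{\sum_{k\ne i}(\kappa_{jk}+B_{jk})^{-1}}.\tag{15}
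$$

Here $\Theta$ is the step function with $\Theta(0)=0$, and $B_{ij}=0$ if the sum is empty or infinite. The nodes then set

$$
U_i\leftarrow\min\Big\{x\ge U_i:\ \Lambda_i+\sum_{j\in\mathcal N_i}s_{ij}(x)\ge0\Big\},\qquad z_{ij}\leftarrow s_{ij}(U_i).\tag{16}
$$

The rule uses the lower bound $\kappa_{jk}$ in place of the local curvature of the cost, and it takes the working point from the balance of the sending node. With all $\kappa_{ij}=0$ it reduces to price iteration.

**Theorem 3.** *Under any schedule the algorithm is well defined. The prices $U^{(n)}$ at the end of round $n$ satisfy*

$$
p^{n+1}\le U^{(n)}\le u^*,\tag{17}
$$

*and at all times*

$$
g_{ij}(A_{ji}-U_j)\le-z_{ji}\le z_{ij}\le g_{ij}(U_i-A_{ij}).\tag{18}
$$

*Consequently $U$ increases to $u^*$, and $z_{ij}\to y^*_{ij}$ on every link.*

*Proof.* A superscript $t$ denotes the state after $t$ steps. Prices never decrease. The formula for $B_{ij}$ is monotone in its inputs, so the slopes never decrease either. We prove the following statements by induction on $t$.

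1. $U_i^t\le u_i^*$ and $\ell^t_{ij}(y_{ij}^*)\le u_j^*$.
2. The resource $r_i^t=\Lambda_i+\sum_jz_{ij}^t$ is nonnegative, and it vanishes if $U_i^t>0$.
3. $s_{ij}^t(x)\le s_{ij}^{t'}(x)$ whenever $t'\le t$ and $x\ge U_i^t$.

They hold at $t=0$. Assume that they hold up to time $t$.

*A bound on the lines.* Let $\ell$ be a line from $j$ to $i$, with parameters $A,B,\omega$, computed from the state at a time $t'\le t$. Then

$$
x\ge U_j^{t'}\ \text{ and }\ y\le\Lambda_j+\sum_{k\ne i}s_{jk}^{t'}(x)\quad\Longrightarrow\quad\ell(y)\le x.\tag{19}
$$

If $B=0$, this follows from $A=U_j^{t'}$. If $B>0$, then $A>0$, and statement 2 gives $\omega=\Lambda_j+\sum_{k\ne i}s^{t'}_{jk}(A)$. By (15), this sum of supplies has Lipschitz constant $1/B$. Thus $y-\omega\le(x-A)/B$, which is (19).

It follows that every line $\ell$ present on the link from $j$ to $i$ at any time up to $t$ satisfies

$$
\ell(-z_{ji}^t)\le U_j^t.\tag{20}
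$$

This is clear for a zero line. For any other line $U_j^t>0$, and statements 2 and 3 give

$$
-z_{ji}^t=\Lambda_j+\sum_{k\ne i}s_{jk}^t(U_j^t)\le\Lambda_j+\sum_{k\ne i}s_{jk}^{t'}(U_j^t).
$$

Now apply (19).

*The two ends of a link.* Let $t'\le t$, and put $z=z_{ij}^t$ and $\omega=-z_{ji}^{t'}$. We claim that

$$
\ell_{ij}^t(\omega)\le U_j^{t'}\quad\Longrightarrow\quad z\ge\omega.\tag{21}
$$

Suppose that the hypothesis holds and $z<\omega$. Then $\ell_{ij}^t(z)\le U_j^{t'}$. Also $\ell_{ji}^{t'}(-\omega)\le\ell_{ji}^{t'}(-z)\le U_i^t$, by (20) for the reverse link. Therefore

$$
z=g_{ij}\big(U_i^t-\ell_{ij}^t(z)\big)\ge g_{ij}\big(U_i^t-U_j^{t'}\big)\ge g_{ij}\big(\ell_{ji}^{t'}(-\omega)-U_j^{t'}\big)=\omega,
$$

a contradiction.

Taking $t'=t$ in (21) and using (20) gives $z_{ij}\ge-z_{ji}$. Taking for $t'$ the time from which the present line was computed gives $z_{ij}\ge\omega_{ij}$, and hence $\ell_{ij}(z_{ij})\ge A_{ij}$. The last inequality also holds for the initial line. It yields the right-hand bound in (18), and exchanging $i$ and $j$ yields the left-hand bound. Thus (18) holds at time $t$.

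*The induction step.* The inequality $\ell_{jk}(y^*_{jk})\le u_k^*$ implies $s_{jk}(u_j^*)\ge y_{jk}^*$. Since $y^*$ is feasible, (19) applies with $x=u_j^*$ and $y=y_{ij}^*$. So every new line satisfies $\ell_{ij}(y_{ij}^*)\le u_j^*$. The same implication shows that $x=u_i^*$ belongs to the set in (16). The update is therefore defined, and statement 1 holds at time $t+1$.

At its working point $-z_{ji}^t$, a new line has the value $U_j^t$. By (20), this is at least the value of the old line. The new slope is no smaller, so the new line lies on or above the old one for all $y\ge-z_{ji}^t$. For $x\ge U_i^t$ we have $s_{ij}^t(x)\ge z_{ij}^t\ge-z_{ji}^t$. Hence

$$
s_{ij}^{t+1}(x)\le s_{ij}^t(x)\qquad(x\ge U_i^t),\tag{22}
$$

which proves statement 3.

If $U_i$ rises, then $r_i^{t+1}=0$ by continuity. If it does not rise, (22) gives $0\le r_i^{t+1}\le r_i^t$. This proves statement 2 and completes the induction. It also shows that each $r_i$ is nonincreasing in time.

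*Convergence.* At the end of round $n\ge1$ we have $A_{ij}\ge U_j^{(n-1)}$. Statement 2 and (18) give

$$
\Lambda_i+\sum_{j\in\mathcal N_i}g_{ij}\big(U_i^{(n)}-U_j^{(n-1)}\big)\ge0.\tag{23}
$$

Thus $U^{(n)}\ge P(U^{(n-1)})$, which proves (17). Since $p^n\to u^*$, we have $U_j\to u_j^*$ and $A_{ij}\to u_j^*$. Both ends of (18) then tend to $y^*_{ij}$. ∎

## VI. Specific cost functions

### A. Quadratic cost

Let $\phi(y)=y^2/2$, $\kappa_{ij}=1$ and $c_i\ge2$. Consider the algorithm of Ref. [1] with forward information-provision, which is the second method of its Section V. We use the convention that an unsaturated node sends zero curvature.

In our notation, that algorithm first moves the working point to the estimate $\hat y_{ij}$ of Eq. (6). It then forms the increasing line $\tilde\ell$ defined by

$$
\Lambda_j+\sum_{k\ne i}s_{jk}\big(\tilde\ell(y)\big)=y.
$$

It sends $\tilde\ell$ if $\tilde\ell(\hat y_{ij})>0$, and the zero line otherwise.

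**Corollary.** *Started from zero messages, the algorithm of Wong and Saad sends the same lines as (15). If $\sum_i\Lambda_i\ge0$, its currents converge to $y^*$ under any schedule.*

*Proof.* Suppose that the two algorithms have agreed so far. By statement 2, rule (15) sends $\tilde\ell$ if $U_j>0$, and the zero line otherwise.

The derivative of the objective in (6) at $y=-z_{ji}$ equals $\ell_{ij}(-z_{ji})-U_j$. This is nonpositive by (20), so $\hat y_{ij}\ge-z_{ji}$. If $U_j>0$, it follows that $\tilde\ell(\hat y_{ij})\ge\tilde\ell(-z_{ji})=U_j>0$. If $U_j=0$, then $\ell_{ij}=0$, so $\hat y_{ij}=-z_{ji}$, and $r_j\ge0$ gives $\tilde\ell(\hat y_{ij})\le0$. The decisions agree in both cases.

Exchanging $i$ and $j$ gives $-z_{ji}\le\hat y_{ij}\le z_{ij}$, so the working points converge to $y^*$. ∎

By (17), message passing is never behind parallel price iteration, and it can be far ahead. Take a ring with $\Lambda_0=N$ and all other capacities equal to $-1$, so that $u_i^*=i(N-i)/2$. Node $0$ always sends zero lines, and every other node always sends $\tilde\ell$. All lines are final after $N-1$ rounds, and the solution is then exact. Price iteration has a leading error mode that decays as $\cos^n(\pi/N)$, so it needs of order $N^2$ rounds.

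### B. Frictional and other costs

For $\phi(y)=y^2/2+v|y|$ with $v\ge0$, we may take $\kappa_{ij}=1$. The supply is

$$
s_{ij}(x)=\frac{\operatorname{sgn}(\xi)\max(|\xi|-v,0)}{1+B_{ij}},\qquad\xi=x-\ell_{ij}(0),
$$

so (16) is a piecewise linear problem in one variable.

The curvature message of Ref. [1] omits idle links from the sum in (15). We retain them, because an idle link may begin to carry current as the price rises, and (19) must remain valid when it does. Theorem 3 then gives convergence for every $v$ without a learning rate. The choice $\kappa_{ij}=1$ also covers the anharmonic cost of Ref. [1], and either cost restricted to a bandwidth.

## VII. Convergence rates and the large network limit

Suppose now that every $\phi_{ij}(y)-\kappa y^2/2$ is convex for a common $\kappa>0$. The algorithm may use any admissible values $\kappa_{ij}$.

### A. Arbitrary graphs

Let $y^{(l)}_{ij}=g_{ij}(U_i^{(l)}-U_j^{(l)})$, and let $\bar y^{(n)}$ be the average of $y^{(0)},\dots,y^{(n-1)}$. As in Ref. [1], convergence can also be monitored through the mismatch between the two ends of a link.

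**Theorem 4.** *At the end of round $n\ge1$,*

$$
\sum_{(ij)}|z_{ij}+z_{ji}|\le\frac{\sum_ic_iu_i^*}{\kappa n},\qquad\sum_{(ij)}\big(\bar y^{(n)}_{ij}-y^*_{ij}\big)^2\le\frac{\sum_ic_i(u_i^*)^2}{\kappa^2n}.\tag{24}
$$

*Proof.* Put $\delta^{(l)}=U^{(l)}-U^{(l-1)}\ge0$, so that $\sum_l\delta^{(l)}_i\le u_i^*$. By (18), at the end of round $l$,

$$
0\le z_{ij}+z_{ji}\le\big(\delta_i^{(l)}+\delta_j^{(l)}\big)/\kappa.
$$

The total mismatch equals $\sum_i(r_i-\Lambda_i)$, so it is nonincreasing in time. Summing over $l\le n$ gives the first bound.

For the second bound, put $e=u^*-U^{(l)}$. Since $0\le e_i\le u_i^*$, we have $e_iR_i(u^*)=0$. Strong convexity gives

$$
\kappa\sum_{(ij)}\big(y^{(l)}_{ij}-y^*_{ij}\big)^2\le\sum_{(ij)}\big(y^{(l)}_{ij}-y^*_{ij}\big)(e_j-e_i)=-\sum_ie_iR_i(U^{(l)}).
$$

By (23), $-R_i(U^{(l)})\le c_i\delta_i^{(l+1)}/\kappa$. The right side is therefore at most $\sum_ic_iu_i^*\delta_i^{(l+1)}/\kappa$. Summing over $l<n$ and applying Jensen's inequality gives the result. ∎

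### B. Random networks

We now take the ensemble of Ref. [1], a uniformly random $c$-regular graph with fixed $c\ge3$. The capacities are independent and identically distributed, with $\langle\Lambda\rangle>0$ and all moments finite. All links have the same finite, even, strongly convex cost, whose slope grows at most polynomially. Gaussian capacities and all three costs of Ref. [1] are included. Fix

$$
0<\eta<\Big(1-\frac{2\sqrt{c-1}}{c}\Big)\frac{\langle\Lambda\rangle^2}{\langle\Lambda^2\rangle}.\tag{25}
$$

**Theorem 5.** *There is a constant $C$, independent of $N$, such that the following statements hold for all schedules with probability tending to one.*

*(a) The prices satisfy $N^{-1}\sum_i(u_i^*)^2\le C$. Both errors in (24) are therefore $O(1/n)$ per link, uniformly in $N$.*

*(b) For the quadratic cost, at the end of every round $n$,*

$$
N^{-1}\sum_{(ij)}(z_{ij}-y_{ij}^*)^2\le C(1-\eta)^{2n}.
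$$

The proof is given in Appendix B. If each directed link is updated once per round, the quadratic problem is solved to mean-square accuracy $\varepsilon$ with $O(N\log(1/\varepsilon))$ arithmetic operations.

These bounds also justify the zero-temperature cavity prediction for the current distribution. The argument is of the local-limit type used for load balancing in Ref. [16].

Each $p_i^n$ depends on a bounded neighborhood of $i$, and the random network converges locally to the $c$-regular tree with independent capacities. By Theorem 5(a), the second moments of $p_i^n$ on this tree are bounded uniformly in $n$. Hence $p^n$ increases almost surely to a finite solution $u^\infty$ of (3). The proof of (7) is local and applies on the tree. The recursion (5), started from zero, therefore has the limiting currents $y^\infty_{ij}=g_{ij}(u_i^\infty-u_j^\infty)$.

Now use (24) with parallel updates and $\kappa_{ij}=0$, so that $U^{(l)}=p^{l+1}$. The currents $\bar y^{(n)}$ are local functions, and on the tree they converge to $y^\infty$. On the finite network their mean-square distance from $y^*$ is $O(1/n)$. Letting $N\to\infty$ and then $n\to\infty$ shows that the empirical distribution of $y^*$ over directed links converges weakly, in probability, to the law of $y^\infty$.

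## VIII. Conclusion

We have shown that zero-temperature message passing for resource allocation reaches the exact optimum on arbitrary graphs, for strictly convex costs and arbitrary schedules. The result holds for the full recursion and for two-parameter messages. It establishes convergence of the quadratic algorithm of Wong and Saad and gives a convergent algorithm for friction. On their random networks, the number of rounds needed for a given accuracy per link is independent of the size. At positive temperature, positivity of the total capacity is the exact condition for a convex Bethe fixed point to exist.

Some questions remain open. At positive temperature the limit is the Bethe approximation, and we have bounded neither its error on a loopy graph nor the rate of convergence. We have not analyzed the backward information-provision rule of Ref. [1], or its use of local curvatures for nonquadratic costs. Costs with linear pieces lie outside our assumptions, so the present results complement those of Ref. [7].

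## Appendix A: Finiteness of the messages at positive temperature

Assume $\sum_j\Lambda_j>0$ and let $h^n=\mathcal T^n0$. We show that $\sup_nh^n_{ij}(y)<\infty$ for every link and every $y$.

Consider positive log-concave densities $f^n$ with all exponential moments finite. Suppose that $\sigma^n=-(\ln f^n)'$ is nondecreasing in $n$. Define the *cutoff* of the sequence by

$$
b=\sup\{y:\ \sup_n\sigma^n(y)<\infty\}\in[-\infty,\infty].
$$

Let $M^n(\theta)$ be the mean of the density proportional to $e^{\theta y}f^n(y)$. It is nonincreasing in $n$ and nondecreasing in $\theta$. Comparison with an exponential density on one side of $y$ gives

$$
M^n(\theta)\ge y-\frac1{\theta-\sigma^n(y)}\ \ \text{if }\sigma^n(y)<\theta,\qquad M^n(\theta)\le y+\frac1{\sigma^n(y)-\theta}\ \ \text{if }\sigma^n(y)>\theta .
$$

Hence $b=\lim_{\theta\to\infty}\lim_{n\to\infty}M^n(\theta)$. If $b=-\infty$, the inner limit is $-\infty$ for every $\theta$. Tilted means add under convolution. Cutoffs therefore add too, with the convention that a sum containing $-\infty$ equals $-\infty$.

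The hazard rate $\lambda^n$ of $f^n$ obeys $1/\lambda^n(y)=\int_0^\infty f^n(y+x)\,dx/f^n(y)$. For every $\delta>0$ this gives

$$
\sigma^n(y)\le\lambda^n(y)\le\delta^{-1}\exp\big[\delta\max(\sigma^n(y+\delta),0)\big].
$$

So the hazard rates stay bounded for $y<b$ and diverge for $y>b$.

Let $b_{ij}$ be the cutoff of the densities $\pi_{ij}$ along the orbit $h^n$. For these densities $\sigma^n=\beta\phi_{ij}'+h^n_{ij}$, so we must show that every $b_{ij}=\infty$. The preceding facts and (11) give

$$
b_{ij}=\Lambda_j+\sum_{k\ne i}b_{jk}.\tag{A1}
$$

The cutoff of $X_j$ is then

$$
\Lambda_j+\sum_{k\in\mathcal N_j}b_{jk}=b_{ij}+b_{ji}\qquad\text{for every }i\in\mathcal N_j.\tag{A2}
$$

The right side is symmetric in $i$ and $j$, and the graph is connected. This cutoff therefore has the same value $\rho$ at all nodes.

Suppose that $\rho\le0$. For every $y>0$, the densities of $X_j$ then have $\sigma^n(y)\to\infty$, and $\bar r_j(h^n)\le y+1/\sigma^n(y)$ for large $n$. Thus every $\bar r_j(h^n)$ tends to zero, contradicting (13). Hence $\rho>0$, and no $b_{ij}$ equals $-\infty$.

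Suppose next that $0<\rho<\infty$. Summing (A2) over the nodes gives $N\rho=\sum_j\Lambda_j+N_L\rho$, where $N_L$ is the number of links. This is impossible, since $N_L\ge N$. Hence $\rho=\infty$, and each link has a finite cutoff in at most one direction.

Let $S$ be the set of nodes $j$ that send a finite cutoff $b_{ij}$, and suppose that $S$ is nonempty. By (A1), such a node receives finite cutoffs on all its other links. It therefore sends exactly one finite cutoff and receives $c_j-1\ge1$ of them. There are only $|S|$ finite cutoffs in total. So every node of $S$ has connectivity two, and every finite cutoff is received in $S$.

Both neighbors of each node of $S$ then lie in $S$, so $S$ is the whole graph. Summing (A1) over the finite cutoffs gives $\sum_j\Lambda_j=0$, a contradiction. Thus $S$ is empty, as required. ∎

## Appendix B: Prices on random networks

We prove Theorem 5. Friedman's theorem [15] states that, for fixed $c\ge3$ and $\epsilon>0$, the second adjacency eigenvalue of a random $c$-regular graph is at most $2\sqrt{c-1}+\epsilon$ with probability tending to one. We combine it with the law of large numbers for the moments of the capacities. All statements below hold with probability tending to one.

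Let $N_0$ be the number of nodes with $u_i^*=0$. Since the cost is even, these nodes import no current. All other nodes have $R_i(u^*)=0$. Hence

$$
\sum_i\Lambda_i=\sum_{i:\,u_i^*=0}R_i(u^*)\le\sum_{i:\,u_i^*=0}\Lambda_i\le\Big(N_0\sum_i\Lambda_i^2\Big)^{1/2},
$$

so $N_0/N\ge\langle\Lambda\rangle^2/\langle\Lambda^2\rangle-o(1)$.

Let $f$ be any vector that vanishes on these nodes, and let $\bar f$ be its mean. The Cauchy–Schwarz inequality gives $\sum_i(f_i-\bar f)^2\ge(N_0/N)\sum_if_i^2$. Together with the eigenvalue bound and (25), this yields

$$
\sum_{(ij)}(f_i-f_j)^2\ge\eta c\sum_if_i^2.\tag{B1}
$$

*Part (a).* Choose $a\ge1$ such that the slopes of $\phi$ are $O((1+|y|)^a)$. Put $S_x=\{i:u_i^*>x\}$ and $\nu(x)=|S_x|/N$. Suppose that $x\ge0$ and $\nu(x)>0$.

Applying (B1) to the indicator of $S_x$ shows that this set has at least $\eta c|S_x|$ boundary links. Each carries a nonnegative current into $S_x$. By (3) and Hölder's inequality, the sum of these currents is

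$$
-\sum_{i\in S_x}\Lambda_i\le|S_x|\,\nu(x)^{-1/(3a)}\Big(N^{-1}\sum_i|\Lambda_i|^{3a}\Big)^{1/(3a)}.
$$

At least half of the boundary links therefore carry a current $O(\nu(x)^{-1/(3a)})$. The price difference across each such link is a subgradient of $\phi$ at that current. It is thus at most $D\nu(x)^{-1/3}$, with $D$ independent of $N$ and $x$. These links have at least $\eta|S_x|/2$ distinct outer ends, so

$$
\nu\big(x-D\nu(x)^{-1/3}\big)\ge(1+\eta/2)\,\nu(x).
$$

Repeat this step for as long as the level is nonnegative. Since $\nu\le1$, the level must eventually become negative. Hence

$$
x\le D\,\nu(x)^{-1/3}\sum_{l\ge0}(1+\eta/2)^{-l/3}.
$$

Thus $\nu(x)=O(x^{-3})$ uniformly in $N$, and $N^{-1}\sum_i(u_i^*)^2=\int_0^\infty2x\,\nu(x)\,dx$ is bounded.

*Part (b).* For the quadratic cost, $P_i(u)=\max\{0,(\sum_{j\in\mathcal N_i}u_j-\Lambda_i)/c\}$. The error $e^n=u^*-p^n\ge0$ vanishes outside $S_0$. On $S_0$ it satisfies $e^{n+1}\le Qe^n$, where $Q$ is the adjacency matrix restricted to $S_0$ and divided by $c$.

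By (B1), the largest eigenvalue of $Q$ is at most $1-\eta$. Since $Q$ is symmetric with nonnegative entries, this also bounds its norm. Hence $\|e^n\|_2\le(1-\eta)^n\|u^*\|_2$.

At the end of round $n$, Eqs. (17) and (18) give $|z_{ij}-y_{ij}^*|\le e_i^n+e_j^n$. Squaring, summing over the links and using part (a) completes the proof. ∎
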